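\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\qq}{\mathcal Q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\e}{\varepsilon}
\newcommand{\lio}{\mathrm{lim}^\omega\,}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\bj}{\mathbf j}
\newcommand{\bmm}{\mathbf m}

\begin{document}

\title[Homogeneous tree-graded cones]{Homogeneous tree-graded asymptotic cones and the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Continuum Hypothesis, Osin and Sapir proved that a homogeneous asymptotic cone with cut points, other than a line, is the universal tree-graded space with its collection of pieces. We prove this in ZFC when the pieces are locally compact, and when the original space has a cobounded isometry group. We then show that the unrestricted statement is equivalent to the Continuum Hypothesis. If the latter fails, then for every non-principal ultrafilter some geodesic space of cardinality continuum has two homogeneous asymptotic cones with cut points which have the same pieces but are not homeomorphic.
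\end{abstract}

\maketitle

\section{Introduction}

Dru\c tu and Sapir \cite{DS} showed that a complete geodesic space with cut points is tree-graded with respect to its maximal path connected subsets without cut points. We call these subsets \emph{pieces}, discarding those which are single points. Cut points occur in the asymptotic cones of many groups, including relatively hyperbolic groups and mapping class groups, and one would like to recover such a cone from its pieces. The model case is the uniqueness of the complete $\R$-tree of valence $\cc=2^{\aleph_0}$ at every point \cite{MNO,DP}. Osin and Sapir \cite{OS} generalized this tree as follows.

\begin{defn}\label{def}
Let $\qq$ be a collection of geodesic spaces without cut points. A complete geodesic space $X$ is a \emph{universal $\qq$-tree} if its pieces are isometric to members of $\qq$ and, for every $x\in X$, the set $X\setminus\{x\}$ has exactly $\cc$ components of each type over $\qq$. (Types are recalled in Section 2.)
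\end{defn}

Such a space is determined by $\qq$ up to isometry. We say that $X$ is \emph{universal} if it is a universal $\qq$-tree for the collection $\qq$ of its own pieces. By \cite[Theorem 1.7]{OS}, the Continuum Hypothesis (CH) implies that an asymptotic cone of a geodesic space of cardinality at most $\cc$ is universal as soon as it is homogeneous and has cut points. (The line is an evident exception and has to be excluded.)

For finitely generated groups, CH was removed by Sisto \cite{Si2}. He proved in ZFC that two cones with cut points of non-virtually-cyclic groups are bi-Lipschitz equivalent if their pieces are uniformly so, and he described these cones explicitly. He also treated homogeneous cones which are $\R$-trees \cite[Corollary 5.8]{Si1}. This suggests that CH might be removable altogether. Our first theorem removes it in two general situations.

A \emph{limit isometry} of an ultralimit $\lio(X_n,o_n)$ is an isometry induced by a sequence $g_n\in\Isom(X_n)$ with $\lio d(g_no_n,o_n)<\infty$.

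\begin{thm}\label{pos}
Let $X$ be an ultralimit of metric spaces of cardinality at most $\cc$. Suppose that $X$ is geodesic, has a cut point, is not a line, and satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] The limit isometries act transitively on $X$.
\item[(b)] $X$ is homogeneous and its pieces are locally compact.
\end{enumerate}
Then $X$ is universal.
\end{thm}

Condition (a) holds for all cones of a space with a cobounded isometry group, and for all ultralimits of groups with rescaled word metrics. For cones of a finitely generated group the conclusion is essentially Sisto's, and like him we rely on countable saturation. Condition (b) requires no symmetry of the original spaces.

Our main result is that homogeneity alone does not suffice.

\begin{thm}\label{neg}
Let $\kappa=\max\{\cc,\aleph_2\}$. For every non-principal ultrafilter $\omega$ on $\N$ there are a geodesic space $S$ of cardinality $\kappa$ and scaling sequences $(d_n)$, $(d_n')$ such that the cones $X=\Con^\omega(S,(d_n))$ and $Y=\Con^\omega(S,(d'_n))$, taken at a fixed observation point, have the following properties.
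\begin{enumerate}
\item $X$ and $Y$ are homogeneous and have cut points.
\item They have the same non-empty collection $\qq$ of pieces, up to isometry. Moreover, for all $P\in\qq$ and $p\in P$, every point $x$ of either cone lies in exactly $\kappa$ pieces $P'$ with $(P',x)$ isometric to $(P,p)$.
\item $X$ and $Y$ are not homeomorphic.
\end{enumerate}
\end{thm}

Together the two theorems determine the exact strength of the theorem of Osin and Sapir.

\begin{cor}\label{equiv}
Fix a non-principal ultrafilter $\omega$ on $\N$. Let $\mathcal C$ be the class of those asymptotic cones, with respect to $\omega$, of geodesic spaces of cardinality at most $\cc$ which are homogeneous, have cut points and are not lines. The following are equivalent.
\begin{enumerate}
\item CH holds.
\item Every member of $\mathcal C$ is universal.
\item Any two members of $\mathcal C$ with the same pieces, up to isometry, are homeomorphic.
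\end{enumerate}
\end{cor}

When CH holds, Theorem \ref{neg} shows that the cardinality bound in (3) cannot be raised to the next cardinal. Our space $S$ is not separable, and we do not know whether CH is needed for cones of separable spaces.

The influence of CH on the number of cones of a group was discovered in \cite{KSTT}. The coding of stationary sets by linear orders is classical; invariants of this kind are used to distinguish ultrapowers in \cite{KSTT,FS}. Golshani and Shelah \cite{GS} used the preservation of uncountable cofinalities by ultrapowers to show that Keisler's isomorphism theorem is equivalent to CH. We use both ideas. The additional difficulty here is homogeneity: we have to construct many isometries, and by Theorem \ref{pos} limit isometries cannot be enough. For comparison, Azuelos \cite{Az} found many homogeneous $\R$-trees of the same valence, but that phenomenon requires incompleteness and cannot occur among cones.

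Section 2 contains background on tree-graded spaces and ultralimits. Theorem \ref{pos} is proved in Section 3. In Section 4 we construct the pieces for Theorem \ref{neg}, and in Section 5 we assemble them. The proofs of Theorem \ref{neg} and Corollary \ref{equiv} are completed in Section 6.

\section{Preliminaries}

\noindent{\bf Notation.} We put $\N=\{1,2,\dots\}$ and fix a non-principal ultrafilter $\omega$ on $\N$. ``Almost surely'' (a.s.) means for all $n$ in a set belonging to $\omega$. A point $z$ \emph{separates} $x$ from $y$ if every path from $x$ to $y$ contains $z$; we allow $z\in\{x,y\}$. A \emph{direction} at a point $x$ of a geodesic space $X$ is a component of $X\setminus\{x\}$. Directions are open and path connected, and their complements are path connected.

\medskip
\noindent{\bf Tree-graded spaces.} The following facts come from \cite[Section 2]{DS}; see also \cite[Lemmas 2.1 and 5.5]{OS}.

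\begin{lem}\label{basic}
Let $X$ be a complete geodesic space.
\begin{enumerate}
\item[(a)] Pieces are closed, and distinct pieces share at most one point. Every non-degenerate path connected set without cut points lies in a piece. An arc with both ends in a piece lies in that piece.
\item[(b)] For every point $y$ and piece $P$, there is a unique point of $P$ closest to $y$, called the \emph{projection} of $y$. It separates $y$ from every point of $P$.
\item[(c)] Call a non-degenerate intersection of an arc with a piece a \emph{crossing}. Arcs with the same ends cross the same pieces, in the same order and with the same entry and exit points. A point of an arc separates its ends if and only if it is not interior to a crossing.
\item[(d)] If two geodesics issue from $x$ into the same direction, then either both begin by crossing the same piece, or neither begins with a crossing and they have a common point other than $x$.
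\end{enumerate}
\end{lem}

\begin{defn}[{\bf Patterns and types}]
A \emph{pattern} over $\qq$ consists of a number $l>0$, a family of disjoint open intervals $I\subset[0,l]$, and for each $I$ an isometry class of triples $(P_I,p_I,q_I)$, where $P_I\in\qq$, $p_I,q_I\in P_I$ and $d(p_I,q_I)=|I|$. If some $I$ starts at $0$, the \emph{type} of the pattern is the isometry class of $(P_I,p_I)$. Otherwise its type is its germ at $0$: two such patterns have the same type if they agree on $[0,r]$ for some $r>0$ lying in none of their intervals.
\end{defn}

The crossings of a geodesic form a pattern, which depends only on its ends. By Lemma \ref{basic}(d), the patterns of all geodesics issuing into a given direction have the same type. This is the \emph{type of the direction}. With this terminology, Definition \ref{def} is \cite[Definition 5.6]{OS}.

We need the uniqueness theorem \cite[Theorem 5.10]{OS} in a form which allows some types to be absent. The argument is that of Osin and Sapir (compare \cite{DP,Si2}), and we include it for completeness.

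\begin{lem}\label{unique}
Let $\Theta$ be a set of types and $\kappa$ an infinite cardinal. Let $X$ and $Y$ be complete geodesic spaces in which all directions have types in $\Theta$, and each type in $\Theta$ occurs exactly $\kappa$ times at every point. Then for all $x\in X$ and $y\in Y$ there is an isometry of $X$ onto $Y$ taking $x$ to $y$.
\end{lem}

\begin{proof}
Call a subset a \emph{subtree} if it is path connected and contains every piece that it meets in two points. By Lemma \ref{basic}(c), a subtree contains every arc whose ends it contains. Consider surjective isometries $f\colon A\to B$ between subtrees of $X$ and $Y$, with $f(x)=y$, such that every $a\in A$ satisfies one of two conditions:
\begin{enumerate}
\item[(i)] $A$ meets all directions at $a$, and $B$ meets all directions at $f(a)$;
\item[(ii)] $A$ meets at most two directions at $a$, and $B$ at most two at $f(a)$.
\end{enumerate}
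By Zorn's lemma there is a maximal such $f$. By symmetry it suffices to prove that $A=X$. Otherwise a geodesic from $x$ to a point $u\notin A$ meets $A$ in $[x,z[$ or in $[x,z]$ for some $z$.

In the first case extend $f$ to $z$ by continuity. The set $A\cup\{z\}$ is a subtree. Indeed, it is path connected, and a piece containing $z$ and a point of $A$ would contain an arc of $A\cup\{z\}$ and hence lie in $A$. This set meets one direction at $z$. Since directions are open, it meets no new direction at a point of $A$. The same holds in $Y$, contradicting maximality.

In the second case the direction at $z$ containing $u$ misses $A$, by Lemma \ref{basic}(d). So (ii) holds at $z$. Hence there is a type-preserving bijection between the directions at $z$ missing $A$ and those at $f(z)$ missing $B$. If two matched directions begin with pieces, add these pieces to $A$ and $B$. Otherwise choose geodesics from $z$ and $f(z)$ into them with the same pattern, and add these geodesics together with all pieces they cross.

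The sets added in matched directions are isometric by a map taking $z$ to $f(z)$, since distances in them are computed through entry and exit points. As $z$ separates distinct directions, these maps extend $f$ to an isometry. Any two points of the enlarged set are joined by an arc made of finitely many subarcs, each lying in $A$, in an added piece or in an added geodesic. So the enlarged set is a subtree by Lemma \ref{basic}(a), and likewise in $Y$. Now $z$ satisfies (i), the new points satisfy (ii), and nothing changes at other points. This again contradicts maximality.
\end{proof}

\noindent{\bf Ultralimits.} The ultralimit $X=\lio(X_n,o_n)$ consists of the sequences $(x_n)$ with $\lio d(x_n,o_n)<\infty$, with distance $\lio d(x_n,y_n)$ and with points at distance zero identified. It is complete, and it is geodesic if the $X_n$ are. Asymptotic cones of $S$ are the ultralimits of the spaces $(S,d/d_n)$, where $\lio d_n=\infty$.

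For $h,s\in\N$, an \emph{$(h,s)$-chain} is a sequence of $s+1$ points with consecutive distances at most $1/h$. Let $\Sep_n(h,s)$ be the set of triples $(x,z,y)\in X_n^3$ such that every $(h,s)$-chain from $x$ to $y$ has a point within $2/h$ of $z$.

\begin{lem}\label{sep}
Suppose that $X$ is geodesic, and let $x,y,z\in X$. If $z$ separates $x$ from $y$, then $(x_n,z_n,y_n)\in\Sep_n(h,s)$ a.s., for all $h,s$ and all representatives. If it does not, then for some $h,s$ this fails for all representatives. In particular, if the $X_n$ are geodesic, separation passes to ultralimits.
\end{lem}

\begin{proof}
A limit of $(h,s)$-chains staying $2/h$ away from $z_n$ is an $(h,s)$-chain staying $2/h$ away from $z$. Joining its consecutive points by geodesics gives a path avoiding $z$. Conversely, a path avoiding $z$ is at distance more than $2/h$ from $z$ for some $h$. Subdivide it into steps shorter than $1/h$ and take representatives of the subdivision points.
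\end{proof}

\section{Universal cones without the Continuum Hypothesis}

In this section $X=\lio(X_n,o_n)$ is as in Theorem \ref{pos}. We let $G$ be the group of limit isometries in case (a), and $G=\Isom(X)$ in case (b).

A \emph{limit set} in $X^r$ is the set of tuples having representatives a.s.\ in given subsets $A_n\subset X_n^r$. A \emph{condition} on variables $v_1,v_2,\dots$ requires a finite tuple of them to lie in a limit set. A \emph{system} is a countable list of conditions. A prescribed distance between two variables, or from a variable to a given point, can be expressed by a system: require it up to $1/h$ for each $h$. By Lemma \ref{sep}, separation can also be expressed by a system. The next lemma is a form of countable saturation.

\begin{lem}\label{sat}
Fix $x\in X$ and a system in which every variable is confined to a limit of balls $B(o_n,R)$ by some condition. Suppose that for every $m$ there are $2^m$ assignments of the variables such that
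\begin{enumerate}
\item in each assignment, the tuples occurring in the first $m$ conditions are within $1/m$ of the required limit sets;
\item the values of $v_1$ in any two assignments are separated by a point within $1/m$ of $x$.
\end{enumerate}
Then there is a family of $\cc$ solutions such that $x$ separates the values of $v_1$ in any two of them.
\end{lem}

\begin{proof}
Index the assignments of level $m$ by $\{0,1\}^m$, and choose representatives of all points involved. Let $\Omega_m$ be the set of $n\ge m$ for which the following holds in $X_n$. The tuples in (1) are within $2/m$ of the corresponding sets $A_n$. For any two assignments, with values $v,v'$ of $v_1$, there is $z_n$ within $2/m$ of $x_n$ such that $(v_n,z_n,v'_n)\in\Sep_n(h,s)$ for all $h,s\le m$.

By Lemma \ref{sep}, $\Omega_m\in\omega$. For $n\in\Omega_1$ let $m(n)$ be the largest $m$ with $n\in\Omega_m$. Then $\lio m(n)=\infty$. Given $\sigma\in\{0,1\}^\N$, use in the $n$-th coordinate the assignment indexed by the first $m(n)$ digits of $\sigma$. This defines a solution. For distinct $\sigma,\sigma'$ the indices differ a.s., so $x=\lio z_n$ separates the two values of $v_1$ by Lemma \ref{sep}.
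\end{proof}

Approximate solutions will be provided by the following lemma, which uses only the transitivity of $G$.

\begin{lem}\label{turn}
Suppose that $X$ has at least one piece. Let $x\ne y$ be points of $X$, and let $\e>0$.
\begin{enumerate}
\item[(a)] For every $z\in X$ and every direction $D$ at $z$ there is $g\in G$ with $d(gx,z)<\e$ and $gy\notin D\cup\{z\}$.
\item[(b)] For every $m$ there are $g_1,\dots,g_m\in G$ with $d(g_ix,x)<\e$ such that any two of the points $g_iy$ are separated by a point within $\e$ of $x$.
\item[(c)] Given pairs $p_i\ne q_i$, $1\le i\le r$, there are points $u_0=x,u_1,\dots,u_r$ and $g_i\in G$ such that $d(g_ip_i,u_{i-1})<\e$, $g_iq_i=u_i$, and $u_i$ separates $u_h$ from $u_j$ whenever $h\le i\le j$. In particular, $X$ is unbounded.
\end{enumerate}
\end{lem}

\begin{proof}
By homogeneity, every point is a cut point and lies in a piece.

(a) We may assume that $\e<d(x,y)$, so that $gy\ne z$ is automatic. Choose a direction $D'\ne D$ at $z$, a point of $D'$ within $\e/2$ of $z$, and a piece $P$ containing this point. Then $P\subset D'\cup\{z\}$. Let $w$ be the projection of $z$ to $P$. For every small $t>0$ choose $u\in P$ with $d(u,w)=t$, and $g\in G$ with $gx=u$. Then $u\in D'$ and $d(u,z)<\e$.

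If $gy\in D$, a geodesic from $u$ to $gy$ passes through $w$ and $z$, and it meets $P$ exactly in its segment $[u,w]$. So $[x,y]$ begins with a crossing of length $t$. This can happen for at most one $t$, and any other small $t$ gives the required $g$.

(b) Choose distinct points $z_1,\dots,z_m$ within $\e/2$ of $x$ in a piece $P$ containing $x$. Let $D_i$ be the direction at $z_i$ containing $P\setminus\{z_i\}$. By (a) there are $g_i$ with $d(g_ix,z_i)<\e/2$ and $g_iy\notin D_i$. For $j\neq i$ the connected set $X\setminus D_j$ contains $z_j$ but not $z_i$, so it lies in $D_i$. Hence $z_i$ separates $g_iy$ from $g_jy$.

(c) Choose $g_1$ with $g_1p_1=x$. Inductively, let $D_i$ be the direction at $u_i$ containing $u_{i-1}$, and use (a) to choose $g_{i+1}$ with $u_{i+1}\notin D_i\cup\{u_i\}$. The connected set $X\setminus D_{i+1}$ contains $u_{i+1}$ but not $u_i$, so it misses $D_i$. Thus $D_1\subset D_2\subset\cdots$, which gives the separation property. Consequently the distances $d(u_{i-1},u_i)$ add up to $d(u_0,u_r)$, and $X$ is unbounded.
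\end{proof}

The hypotheses (a) and (b) of Theorem \ref{pos} allow us to prescribe the isometry class of a piece by a system.

\begin{lem}\label{tame}
Let $p\neq q$ be points of a piece $P$. There are points $w_1=p$, $w_2=q$, $w_3,\dots$ of $P$ and a system in variables $v_1,v_2,\dots$ with the following properties. The sequence $(gw_i)$ is a solution for every $g\in G$. In every solution, $v_1$ and $v_2$ lie in a piece $P'$ with $(P',v_1,v_2)$ isometric to $(P,p,q)$.
\end{lem}

\begin{proof}
In case (a) one condition suffices, because the orbit $G(p,q)$ is the limit of the orbits $\Isom(X_n)(p_n,q_n)$.

In case (b) the piece $P$ is proper, being complete, geodesic and locally compact. Let $(w_i)$ be dense in $P$. For $R,h\in\N$ choose a finite set $F(R,h)\subset\N$ such that the points $w_i$, $i\in F(R,h)$, lie within $R+1$ of $p$ and their open $1/h$-balls cover the closed $R$-ball about $p$ in $P$. Require that $d(v_i,v_j)=d(w_i,w_j)$ for all $i,j$. For all $R,h,s$ add the condition given by the following property of tuples in $X_n$:
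\begin{quote}
$(*)$ for every $y$ with $d(y,v_1)\le R$ there is $i\in F(R,h)$ such that every $(h,s)$-chain from $y$ to $v_1$ or to $v_2$ has a point within $3/h$ of $v_i$.
\end{quote}

Suppose that representatives of $(gw_i)$ violate $(*)$ a.s., with witnesses $y_n$. The projection $z$ of $\lio y_n$ to $gP$ lies within $R$ of $gp$, so $d(z,gw_i)<1/h$ for some $i\in F(R,h)$. Since $z$ separates $\lio y_n$ from $gp$ and $gq$, this contradicts Lemma \ref{sep}. Thus $(gw_i)$ is a solution.

Conversely, a solution defines an isometric embedding $\phi\colon P\to X$ with $\phi(w_i)=v_i$. Its image lies in a piece $P'$. Suppose that $y\in P'\setminus\phi(P)$, and take $R>d(y,v_1)$. For every $h$ there is $i(h)\in F(R,h)$ such that every path from $y$ to $v_1$ or $v_2$ comes within $3/h$ of $v_{i(h)}$. Otherwise, subdividing one offending path for each $i\in F(R,h)$, we would contradict $(*)$ for large $s$. By properness the points $v_{i(h)}$ accumulate at some $z\in\phi(P)$, and $z$ separates $y$ from both $v_1$ and $v_2$. As $z\neq y$ and $v_1\ne v_2$, it is a cut point of $P'$. This is impossible, so $\phi(P)=P'$.
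\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Fix $x\in X$. Since $|X|\le\cc$, it suffices to find $\cc$ directions of each type at $x$.

Suppose first that $X$ has no pieces (compare \cite{Si1}). Then $X$ is a complete homogeneous $\R$-tree of valence at least $3$, and there is only one type. Geodesics of length $1$ from $x$ can branch off a given short segment at arbitrarily many distinct points. So Lemma \ref{sat} applies to the system $d(x,v_1)=1$ and gives $\cc$ directions.

Now suppose that $X$ has pieces, and let $\tau$ be a pattern over them, on $[0,l]$. Choose a countable dense subset $T$ of $[0,l]\setminus\bigcup I$ containing $0$, $l$ and the ends of all intervals $I$ of $\tau$. Take variables $u_t$, $t\in T$, and require that $d(x,u_t)=t$ and that $u_t$ separate $u_0$ from $u_l$. For each $I=\,]a,b[$ add the system of Lemma \ref{tame} for $(P_I,p_I,q_I)$, with $v_1=u_a$, $v_2=u_b$ and new variables $v_3,v_4,\dots$. Confine each $u_t$ to the ball of radius $R=d(o,x)+l+1$ about the base point $o$, and each new $v_i$ to the ball of radius $R+d(p_I,w_i)$.

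Any finitely many of these conditions involve only finitely many intervals $I$ and finitely many times $0=t_0<\dots<t_r=l$, among which we include the ends of those intervals. If $]t_{i-1},t_i[$ is an interval $I$ of $\tau$, put $(p_i,q_i)=(p_I,q_I)$. Otherwise take any pair at distance $t_i-t_{i-1}$. Lemma \ref{turn}(c) gives values of the $u_{t_i}$, and the isometry $g_i$ supplies values of the extra variables belonging to $I$. These satisfy the chosen conditions with arbitrarily small error.

Translating this assignment by the isometries of Lemma \ref{turn}(b), for $y=u_l$, we obtain the hypothesis of Lemma \ref{sat} with $u_l$ as the distinguished variable. So there are $\cc$ solutions whose points $u_l$ lie in distinct directions at $x$.

For any solution, a geodesic from $x$ to $u_l$ passes through $u_t$ at time $t$, and no $t\in T$ is interior to a crossing. Along each $I$ it runs in a piece, with the triple prescribed by $\tau$. Since $T$ is dense in the complement of the intervals, there are no other crossings. Thus its pattern is $\tau$.
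\end{proof}

\section{Ultraproducts of colored linear orders}

From now on $\kappa=\max\{\cc,\aleph_2\}$. By Hausdorff's formula, $\kappa^{\aleph_0}=\kappa$. A \emph{colored order} is a linear order each of whose elements is red or blue. Isomorphisms preserve colors.

A sequence $\bj=(j_n)\in\N^\N$ is \emph{finite} if it is a.s.\ constant, and \emph{infinite} otherwise. A pair $(\bj,\bmm)$ of sequences is \emph{special} if $\bj$ is finite and $\bmm$ is infinite. The goal of this section is the following.

\begin{prop}\label{orders}
There are infinite colored orders $L_n(j,m)$, for $n,j,m\in\N$, of cardinality at most $\kappa$, whose ultraproducts $L(\bj,\bmm)=\prod^\omega L_n(j_n,m_n)$ have the following properties.
\begin{enumerate}
\item[(a)] All special pairs give isomorphic orders, and no other pair gives an order isomorphic to these.
\item[(b)] If $(\bj,\bmm)$ is not special, then $L(\bj,\bmm)\cong L(\bj',\bmm')$ for a pair with $m'_n\le j'_n$ for all $n$.
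\end{enumerate}
\end{prop}

The infinite elements of the ultrapower of $(\N,<)$ form a linear order of cardinality at most $\cc$ without a least element. Its coinitiality is a regular cardinal at most $\cc$. Let $\lambda$ be the maximum of this cardinal and $\aleph_2$. Then $\lambda\le\kappa$ is regular, and we can choose infinite sequences $N_\alpha$, $\alpha<\lambda$, such that
\begin{equation}\label{coin}
\bj\text{ is finite}\iff\text{for every }\alpha<\lambda,\ \ j_n\le N_\alpha(n)\text{ a.s.}
\end{equation}

The set $E$ of ordinals below $\lambda$ of cofinality $\aleph_1$ is stationary. By Solovay's theorem \cite[Theorem 8.10]{Je}, it is a disjoint union of $\lambda$ stationary sets. Name them $A_i$ $(i\in\N)$ and $B_\alpha$ $(\alpha<\lambda)$, and put
$$
T_n(j,m)=\bigcup_{i\le m}A_i\ \cup\bigcup_{\alpha:\ j\le N_\alpha(n)}B_\alpha .
$$
Let $\mathcal T$ be the countable family of these sets, linearly ordered in any way.

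We want a colored order $J$ such that, with ordered sums,
\begin{equation}\label{fix}
J\cong\sum_{T\in\mathcal T}L_T,\qquad\text{where}\quad L_T=\sum_{\xi<\lambda}(e_\xi+J),
\end{equation}
and the point $e_\xi\in L_T$ is red exactly when $\xi\in T$. To get it, order $\mathcal T\times\lambda\times\{0,1\}$ lexicographically. Let $J$ consist of the finite sequences in this set whose last term has third coordinate $0$ and whose other terms have third coordinate $1$. Order $J$ lexicographically, and color a sequence red if its last term $(T,\xi,0)$ has $\xi\in T$. Sorting the sequences by their first terms gives \eqref{fix}. Note that $|L_T|=|J|=\lambda$.

\begin{lem}\label{interval}
For $T\in\mathcal T$ and $\alpha\le\beta<\lambda$, the interval $K=\,]e_\alpha,e_{\beta+1}[$ of $L_T$ is isomorphic to $J$.
\end{lem}

\begin{proof}
We use a lemma of Lindenbaum (see \cite{Er} for the colored version): if $J\cong A+J+B$, then $A+J\cong J\cong J+B$. Indeed, iterating the isomorphism gives $J\cong(A+A+\cdots)+J'+(\cdots+B+B)$ for some $J'$.

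By \eqref{fix} we can write $J\cong C+K+D$. Also $K$ ends and begins with a copy of $J$, say $K\cong K'+J\cong J+K''$. From $J\cong(C+K')+J+D$ we get $J\cong C+K$. Hence $J\cong C+J+K''$, and so $J\cong J+K''\cong K$.
\end{proof}

The \emph{trace} of a sequence $T_n\in\mathcal T$ is the set $\{\xi<\lambda:\xi\in T_n\text{ a.s.}\}$.

\begin{lem}\label{trace}
Let $(T_n)$ and $(T'_n)$ have traces $T$ and $T'$. Put $L=\prod^\omega L_{T_n}$ and $L'=\prod^\omega L_{T'_n}$. If $T=T'$, then $L\cong L'$. If $L\cong L'$, then $T\triangle T'$ is not stationary.
\end{lem}

\begin{proof}
We also write $e_\xi$ for the element of $L$ given by the constant sequence. It is red exactly when $\xi\in T$. Put
$$D_\xi=\{y\in L: y<e_{\eta+1}\text{ for some }\eta<\xi\},$$
and define $D'_\xi\subset L'$ similarly. These sets form a continuous increasing chain of bounded initial segments. They cover $L$, because countable subsets of $\lambda$ are bounded. For the same reason, $D_\xi=\{y:y<e_\xi\}$ if $\xi$ has uncountable cofinality. This equality also holds if $\xi$ is $0$ or a successor.

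Suppose that $T=T'$. It suffices to prove that $D_{\xi+1}\setminus D_\xi\cong D'_{\xi+1}\setminus D'_\xi$ for every $\xi$. Unless $\xi$ is a limit of countable cofinality, both orders consist of $e_\xi$, with the same color, followed by the ultrapower of $J$.

In the remaining case choose successor ordinals $\eta_1<\eta_2<\cdots$ with supremum $\xi$. The points $e_{\eta_i}$ are blue in all our orders. By Lemma \ref{interval} there is an isomorphism between the intervals $[e_{\eta_1},e_{\xi+1}[$ of $L_{T_n}$ and of $L_{T'_n}$ which takes $e_{\eta_i}$ to $e_{\eta_i}$ for all $i\le n$. The ultraproduct of these isomorphisms does so for all $i$. It therefore maps $D_{\xi+1}\setminus D_\xi$ onto $D'_{\xi+1}\setminus D'_\xi$.

Conversely, let $f\colon L\to L'$ be an isomorphism. Since $\lambda$ is regular and uncountable, the ordinals $\delta$ with $f(D_\delta)=D'_\delta$ form a closed unbounded set. If such a $\delta$ lies in $E$, then $e_\delta$ is the least element outside $D_\delta$, and likewise in $L'$. So $f(e_\delta)=e_\delta$ and $\delta\notin T\triangle T'$. As $T\triangle T'\subset E$, this set is not stationary.
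\end{proof}

\begin{proof}[Proof of Proposition \ref{orders}]
Put $L_n(j,m)=L_{T_n(j,m)}$. The trace of the sequence $T_n(j_n,m_n)$ is the union of the $A_i$ with $i\le m_n$ a.s.\ and of the $B_\alpha$ with $j_n\le N_\alpha(n)$ a.s. By \eqref{coin}, it equals $E$ if the pair is special, and it misses a stationary subset of $E$ otherwise. So (a) follows from Lemma \ref{trace}.

For (b), if $\bmm$ is finite, replace $j_n$ by $\max\{j_n,m_n\}$. If both sequences are infinite, replace $m_n$ by $j_n$. Neither operation changes the trace.
\end{proof}

We now turn orders into metric spaces. Given an infinite colored order $L$, take two vertices $v,v'$ for each $v\in L$. Join $v$ to $w'$ when $v\le w$, and join all the primed vertices to each other. Attach one pendant vertex to each blue $v$ and two to each red $v$. Finally, for $k\in\N$, add $k+1$ vertices, each adjacent to all other vertices. Let $\Gamma_k(L)$ be the resulting metric graph, with edges of length $3^{-k}$. It has no cut points, and its diameter is at most $3^{1-k}\le1$.

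\begin{lem}\label{graph}
A homeomorphism $\Gamma_k(L)\to\Gamma_{k'}(L')$ maps vertices to vertices. If one exists, then $k=k'$ and $L\cong L'$.
\end{lem}

\begin{proof}
All vertices have degree at least $3$, so a homeomorphism induces an isomorphism of graphs. Exactly $k+1$ vertices are adjacent to all others. After they are deleted, $L$ is the set of neighbors of vertices of degree one, and the number of adjacent vertices of degree one gives the color. Finally, $v\le w$ if and only if every primed neighbor of $w$ is a neighbor of $v$.
\end{proof}

Put $P_n(k,j,m)=\Gamma_k(L_n(j,m))$ and $P(k,\bj,\bmm)=\Gamma_k(L(\bj,\bmm))$. The construction of the graph commutes with ultraproducts, so
$$\lio P_n(k,j_n,m_n)=P(k,\bj,\bmm).$$
Let $\qq$ be the collection of all $P(k,\bj,\bmm)$. We say that this space has \emph{rank} $k$, and that it is \emph{special} if $(\bj,\bmm)$ is special. By Proposition \ref{orders} and Lemma \ref{graph}, both notions are topological invariants, and all special spaces of a given rank are isometric.

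\section{A homogeneous ultralimit omitting a Cantor pattern}

Informally, we shall attach special pieces of rank $k$ at a point unless the path to that point contains a Cantor-like arrangement of special pieces of higher ranks. This rule prevents such arrangements from ever appearing. As a result it excludes no point, and special pieces occur everywhere.

Define the Zimin words $Z_k^j$ in the alphabet $\N$ by
$$Z_k^0=\emptyset,\qquad Z_k^{j+1}=Z_{k+1}^j\,k\,Z_{k+1}^j .$$
For example, $Z_1^3=3231323$. These words are palindromes, and $Z_k^j$ is obtained from $Z_k^{j+1}$ by deleting all occurrences of the letter $k+j$.

\begin{defn}[{\bf Bad patterns}]
An interval of a pattern over $\qq$ has the rank of its piece, and is special if its piece is. An interval of rank $k$ is \emph{marked} if it is special and has length at least $3^{-k}$. A pattern is \emph{$k$-bad} if for every $j$ it has marked intervals whose ranks, read from left to right, spell $Z_k^j$. It is \emph{bad} if it is $k$-bad for some $k$. A geodesic is bad if its pattern is.
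\end{defn}

Badness is preserved by reversal.

\begin{lem}\label{bad}
A $k$-bad pattern has a marked interval of rank $k$ such that the parts before it and after it are both $(k+1)$-bad. Consequently, for any point of a bad pattern, the intervals lying entirely on one of the two sides of that point form a bad pattern.
\end{lem}

\begin{proof}
There are only finitely many marked intervals of rank $k$. One of them is the middle letter of an occurrence of $Z_k^{j+1}$ for infinitely many $j$, and it has the required property. Any point has one of the two $(k+1)$-bad parts entirely on one side of it.
\end{proof}

We build a geodesic space $X_n$ in countably many stages, starting from a point $o$. At every point $y$ created at the previous stage we attach the following \emph{cells}:
\begin{itemize}
\item $\kappa$ rays, by their origins;
\item for every triple $(k,j,m)$ which is admissible at $y$, and every point $p\in P_n(k,j,m)$, $\kappa$ copies of $P_n(k,j,m)$, by the point $p$.
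\end{itemize}
Cells of the second kind are \emph{blocks} with \emph{parameters} $(k,j,m)$ and rank $k$. A geodesic $[o,y]$ crosses finitely many blocks, all created earlier. These blocks and the lengths of the crossings depend only on $y$.

\begin{defn}[{\bf Admissible triples}]
An \emph{obstruction} to $(k,j,m)$ at $y$ is a subsequence of the blocks crossed by $[o,y]$ whose ranks spell $Z_{k+1}^j$, and each of which, with parameters $(k',j',m')$ and crossing length $\ell$, satisfies
\begin{equation}\label{obs}
j'<m,\qquad m'\ge j,\qquad \ell\ge(1-2^{-j})3^{-k'} .
\end{equation}
The triple $(k,j,m)$ is \emph{admissible} at $y$ if $m\le j$ or if there is no obstruction to it at $y$.
\end{defn}

Let $X_n$ be the union of all stages, with the path metric. Define $Y_n$ in the same way, but with all triples declared admissible. Put
$$X=\lio(X_n,o),\qquad Y=\lio(Y_n,o).$$
These are complete geodesic spaces of cardinality at most $\kappa^{\aleph_0}=\kappa$.

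\begin{lem}\label{pieces}
The pieces of $X$ are the non-degenerate limits of blocks, and they belong to $\qq$. If a geodesic $\gamma$ is the limit of geodesics $\gamma_n$ in $X_n$, then its crossings are the non-degenerate limits of crossings of blocks by $\gamma_n$. The same holds for $Y$.
\end{lem}

\begin{proof}
If a limit $P$ of blocks $P_n$ is not a point, their ranks are a.s.\ constant, so $P\in\qq$. Thus $P$ lies in a piece $P'$. Suppose that $y=\lio y_n\in P'\setminus P$. The point of $P_n$ closest to $y_n$ separates $y_n$ from $P_n$. By Lemma \ref{sep}, the limit of these points separates $y$ from all of $P$. It is then a cut point of $P'$, which is impossible. So $P$ is a piece.

The non-degenerate limits of the intervals along which $\gamma_n$ crosses blocks have disjoint interiors, and along each of them $\gamma$ stays in a piece. If $t$ is interior to none of them, there are $t_n$ with $\lio t_n=t$ such that $\gamma_n(t_n)$ separates the ends of $\gamma_n$. Then $\gamma(t)$ separates the ends of $\gamma$. By Lemma \ref{basic}(c), the limit intervals are therefore exactly the crossings of $\gamma$. Applying this to a limit geodesic joining two points of a piece shows that every piece is a limit of blocks.
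\end{proof}

\begin{lem}\label{nobad}
No geodesic in $X$ is bad.
\end{lem}

\begin{proof}
Patterns depend only on the ends, so we may consider limit geodesics. Suppose that $\lio[o,x_n]$ is $k$-bad, and take the marked crossing given by Lemma \ref{bad}. It comes from blocks with parameters $(k,j,m_n)$, where $j$ is constant and $(m_n)$ is infinite. The geodesic $[o,x_n]$ enters such a block at its attaching point $y_n$.

Among the earlier marked crossings, some spell $Z_{k+1}^j$. Each of them comes from blocks with parameters $(k',j',m_n')$, where $j'$ is constant and $(m'_n)$ is infinite, and has length at least $3^{-k'}$. Hence \eqref{obs} holds a.s.\ for all of them. Also $m_n>j$ a.s. So $(k,j,m_n)$ is a.s.\ not admissible at $y_n$, a contradiction.

Any two points $x_n,x'_n\in X_n$ are joined by a geodesic made of three possibly trivial parts: a reversed final segment of $[o,x_n]$, a segment in one cell, and a final segment of $[o,x_n']$. If the limit were bad, one of its three parts would be bad by Lemma \ref{bad}. The middle part has at most one crossing. Badness of either of the other parts would give a bad geodesic issuing from $o$.
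\end{proof}

\begin{lem}\label{realize}
Let $\tau$ be a pattern over $\qq$ which is not bad, and let $x\in X$. Then there are $\kappa$ geodesics with pattern $\tau$ issuing from $x$ into distinct directions. In $Y$ the same holds for every pattern over $\qq$.
\end{lem}

\begin{proof}
Let $\tau$ have length $l$ and intervals $I_i=\,]a_i,b_i[$, $i=1,2,\dots$, possibly finitely many, with triples $(P_i,p_i,q_i)$ of rank $k_i$. Write $x=\lio x_n$. Let $\sigma$ be the pattern of $\lio[o,x_n]$ followed by $\tau$. By Lemmas \ref{bad} and \ref{nobad}, $\sigma$ is not bad.

\smallskip
\emph{Step 1: the parameters.} If $P_i$ is not special, use Proposition \ref{orders}(b) to identify it with some $P(k_i,\bj_i,\bmm_i)$, where $m_{i,n}\le j_{i,n}$ for all $n$. The crossings of $\lio[o,x_n]$ inherit parameters from the blocks which define them. Thus every non-special interval of $\sigma$ now has parameters $(k',\bj',\bmm')$, with $\bmm'$ finite or $\bj'$ infinite.

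Fix $k$. There is $j_0\ge 1$ such that no marked intervals of $\sigma$ spell $Z_{k+1}^{j_0}$. Let $F$ be the finite set of intervals of $\sigma$ which have rank $k'\le k+j_0$ and length at least $3^{-k'}/2$. Choose $j(k)\ge j_0$ so large that
\begin{enumerate}
\item[(i)] every interval in $F$ of rank $k'$ and length less than $3^{-k'}$ has length less than $(1-2^{-j(k)})3^{-k'}$;
\item[(ii)] $m'_n<j(k)$ a.s.\ for every non-special interval in $F$ with finite $\bmm'$.
\end{enumerate}
Let $m_n(k)$ be the minimum of $n$ and of the numbers $j'_n$, taken over the non-special intervals in $F$ with infinite $\bj'$. Then $\bmm(k)=(m_n(k))$ is infinite, so the pair $(j(k),\bmm(k))$ is special.

For every special $P_i$ of rank $k$, put $j_{i,n}=j(k)$ and $m_{i,n}=m_n(k)$. By Proposition \ref{orders}(a) we may identify $P_i$ with $P(k_i,\bj_i,\bmm_i)$.

Having done this for all $k$, choose for every $i$ representatives $p_{i,n},q_{i,n}\in P_n(k_i,j_{i,n},m_{i,n})$ of $p_i,q_i$. Moving $q_{i,n}$ towards $p_{i,n}$ if necessary, we may assume that $d(p_{i,n},q_{i,n})\le|I_i|$.

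\smallskip
\emph{Step 2: the paths.} For $\xi<\kappa$ define a unit speed path $\gamma_n^\xi$ from $x_n$ as follows. Go through the intervals $I_i$ with $i\le n$ from left to right. Follow a ray attached at the current point until time $a_i$. If $(k_i,j_{i,n},m_{i,n})$ is admissible at the point reached, travel from $p_{i,n}$ to $q_{i,n}$ in a block with these parameters attached there by $p_{i,n}$. Otherwise skip $I_i$. At the end follow a ray attached at the current point until time $l$. Always use the $\xi$-th of the $\kappa$ available copies of a cell.

Each step enters a cell attached at the current point. So $[o,x_n]$ followed by $\gamma_n^\xi$ is a geodesic.

\smallskip
\emph{Step 3: for each $i$, the interval $I_i$ is a.s.\ not skipped.} This is clear if $P_i$ is not special, since $m_{i,n}\le j_{i,n}$. Suppose that $P_i$ is special of rank $k$ and is a.s.\ skipped. Then a.s.\ there is an obstruction to $(k,j(k),m_n(k))$ along $[o,x_n]\gamma_n^\xi$. Keep only its blocks of rank at most $k+j_0$. They spell $Z_{k+1}^{j_0}$.

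Consider one position in this word, with letter $k'$. The corresponding crossing has length at least $3^{-k'}/2$. If it a.s.\ lies on $[o,x_n]$, its limit is an interval in $F$. Otherwise it a.s.\ comes from one fixed interval of $\tau$ belonging to $F$, because $F$ is finite. In this way we get distinct intervals in $F$ which spell $Z_{k+1}^{j_0}$.

By \eqref{obs} and (i), each of these intervals has length at least $3^{-k'}$, where $k'$ is its rank. Suppose that one of them is not special. If its $\bmm'$ is finite, the inequality $m'_n\ge j(k)$ in \eqref{obs} contradicts (ii). If its $\bj'$ is infinite, the inequality $j'_n<m_n(k)$ contradicts the definition of $m_n(k)$. So all these intervals are marked, contrary to the choice of $j_0$.

\smallskip
\emph{Step 4: the limit.} Let $\gamma^\xi=\lio\gamma^\xi_n$. By Step 3 and Lemma \ref{pieces}, it has a crossing with triple $(P_i,p_i,q_i)$ along each $I_i$. Crossings of $\gamma^\xi_n$ whose indices form an infinite sequence have degenerate limit, since $\sum|I_i|\le l$. So the pattern of $\gamma^\xi$ is $\tau$. For $\xi\ne\xi'$, the point $x_n$ separates $\gamma_n^\xi(l)$ from $\gamma_n^{\xi'}(l)$. By Lemma \ref{sep}, the geodesics $\gamma^\xi$ issue into distinct directions.

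In $Y_n$ nothing is ever skipped, so Steps 2 and 4 apply to every pattern, with any parameters representing its pieces.
\end{proof}

\begin{prop}\label{XY}
The spaces $X$ and $Y$ have properties {\rm(1)--(3)} of Theorem \ref{neg}.
\end{prop}

\begin{proof}
Let $\Theta$ be the set of types of those patterns over $\qq$ which are not bad. By Lemma \ref{nobad}, every direction in $X$ has type in $\Theta$. By Lemma \ref{realize} and the bound $|X|\le\kappa$, each type in $\Theta$ occurs exactly $\kappa$ times at every point. So $X$ has cut points, and it is homogeneous by Lemma \ref{unique}. The same argument applies to $Y$ with the set of all types. This proves (1). A pattern with a single interval is not bad, so $\Theta$ contains the class of every pointed space $(P,p)$ with $P\in\qq$. This proves (2).

For (3), consider the gaps of the middle-thirds Cantor set in $[0,1]$. To each gap of length $3^{-k}$ assign the special space of rank $k$ with a pair of adjacent vertices. The gaps of the first $j$ generations spell $Z_1^j$. By Lemma \ref{realize}, some geodesic $\gamma$ in $Y$ has this pattern.

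Suppose that $f\colon Y\to X$ is a homeomorphism. It maps pieces onto pieces. By Lemma \ref{graph} and Proposition \ref{orders}(a), it preserves their ranks, their vertices and the property of being special. So the arc $f(\gamma)$ crosses special pieces of the same ranks in the same order, entering and leaving each at distinct vertices. By Lemma \ref{basic}(c), so does a geodesic with the same ends. Distinct vertices of a piece of rank $k$ are at distance at least $3^{-k}$. Hence this geodesic is $1$-bad, contradicting Lemma \ref{nobad}.
\end{proof}

\section{Equivalence with the Continuum Hypothesis}

\begin{proof}[Proof of Theorem \ref{neg}]
By Proposition \ref{XY}, it remains to realize $X$ and $Y$ as cones of one space. In the $i$-th term of the sequence $X_1,Y_1,X_2,Y_2,\dots$, let $S_i$ be the union of the closed $i$-ball about $o$ and of all blocks attached at points of this ball. It is a convex subspace contained in the closed $(i+1)$-ball. Choose $z_i\in S_i$ with $d(o,z_i)=i$.

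Multiply the metric of $S_i$ by $c_i=(i!)^2$, and glue $z_i$ to the base point of $S_{i+1}$. This gives a geodesic space $S$ of cardinality $\kappa$. We use the base point of $S_1$ as the observation point.

After the metric of $S$ is divided by $c_i$, the set $S_1\cup\dots\cup S_{i-1}$ has diameter at most $\sum_{h<i}2(h+1)c_h/c_i=O(1/i)$. The sets $S_h$ with $h>i$ are at distance at least $i$ from the observation point. Therefore
$$\Con^\omega(S,(c_{2n-1}))=\lio(X_n,o)=X,\qquad \Con^\omega(S,(c_{2n}))=\lio(Y_n,o)=Y.$$
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
Assume CH, and let $C\in\mathcal C$. By \cite[Lemma 7.3]{OS}, under CH every asymptotic cone of a metric space of cardinality at most $\cc$ is isometric to the ultralimit of the constant sequence of its own copies. So $C$ is isometric to $\lio(C,o)$. Since $C$ is homogeneous, the limit isometries act transitively on $\lio(C,o)$. As $|C|\le\cc$, Theorem \ref{pos}(a) shows that $C$ is universal. Thus (1) implies (2).

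Lemma \ref{unique} shows that (2) implies (3). Finally, if CH fails then $\kappa=\cc$, and the two cones of Theorem \ref{neg} belong to $\mathcal C$ and violate (3).
\end{proof}

\end{document}
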